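\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\ddiv}{div}

\title[The sharp range of nonlocal parabolic Calder\'on-Zygmund estimates]{The sharp range of Calder\'on-Zygmund estimates\\ for nonlinear nonlocal parabolic equations}
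\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nonlinear nonlocal parabolic equations of order $2s$ whose nonlinearity is strongly monotone, Lipschitz, and almost translation invariant in a mean oscillation sense. Let $1<p,q<\infty$ and $|\sigma|<\min\{s,1-s\}$. We prove that the Calder\'on-Zygmund estimate in $L^p_tW^{s+\sigma,q}_x$ holds for every ellipticity constant if and only if $s+\sigma\ge 2s/\min\{p,q,2\}$. Below this threshold it fails even for exactly translation invariant equations. The obstruction is nonlinear: for linear equations we prove the estimate for all these $p,q,\sigma$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
This paper is about the Sobolev regularity of weak solutions to
\begin{equation}\label{eq}
u_t+d_s^*\A(x,y,t,d_su)=d_s^*F+g\quad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
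where $s\in(0,1)$, $n\ge2$ and $\Omega\subset\R^n$ is open. The fractional gradient and its adjoint are
\[
d_su(x,y,t)=\frac{u(x,t)-u(y,t)}{|x-y|^s},\qquad
\langle d_s^*H,\varphi\rangle=\iint H\,d_s\varphi\,d\mu,\qquad d\mu=\frac{dx\,dy}{|x-y|^n}.
\]
The function $\A$ is measurable and, for some $L\ge1$,
\begin{equation}\label{struct}
\A(x,y,t,0)=0,\qquad L^{-1}\le\frac{\A(x,y,t,\xi)-\A(x,y,t,\xi')}{\xi-\xi'}\le L\quad\text{for }\xi\ne\xi'.
\end{equation}
No symmetry is assumed. For $\A=A(x,y,t)\Phi(\xi)$ and $F=d_0f$ we obtain the equation
\begin{equation}\label{model}
u_t+\cL_A^\Phi u=(-\Delta)^{\frac s2}f+g
\end{equation}
studied by Byun, Kim and Kumar \cite{BKK}. For $D\subset\R^{2n}$ and an interval $I$, put
\[
\|H\|_{X(D\times I)}=\bigg(\int_I\bigg(\iint_D\frac{|H(x,y,t)|^q}{|x-y|^{\sigma q}}\,d\mu\bigg)^{\frac pq}dt\bigg)^{\frac1p}.
\]
Thus $\|d_su\|_X$ is the seminorm of $u$ in $L^p_tW^{s+\sigma,q}_x$. We ask for which exponents $\|F\|_X$ controls $\|d_su\|_X$, up to lower order terms. Throughout the paper,
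\begin{equation}\label{range}
1<p,q<\infty,\qquad |\sigma|<\min\{s,1-s\}.
\end{equation}
The condition on $\sigma$ says that the order $s+\sigma$ of the solution and the order $s-\sigma$ of the test functions both lie in $(0,1)$. We answer the question in the whole of \eqref{range}.

\subsection{Some known results}
For elliptic equations with measurable kernels, Kuusi, Mingione and Sire \cite{KMS} found a small gain of differentiability. A substantial gain was proved by Mengesha, Schikorra and Yeepo \cite{MSY} for H\"older kernels and by Nowak \cite{N} for VMO kernels. Equations of fractional $p$-Laplace type are treated by Diening and Nowak \cite{DN}, Byun and Kim \cite{BK}, and Sen and Sk \cite{SS}.

In the parabolic case the small gain is due to Auscher, Bortz, Egert and Saari \cite{ABES}. The work closest to ours is \cite{BKK}. Its Theorem 1.1 gives the estimate for \eqref{model} when $A$ has small mean oscillation in $(x,y)$ near the diagonal and
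\begin{equation}\label{old}
p=q>2,\qquad 0<\sigma<\Big(1-\frac2q\Big)\min\Big\{s-\frac{2s}q,\,1-s\Big\},\qquad
g\in L^{\frac{q(n+2s+2\sigma q/(q-2))}{n+4s}}_{\rm loc}.
\end{equation}
Gradient estimates for translation invariant nonlinear equations were obtained by Caffarelli, Chan and Vasseur \cite{CCV} and by Diening, Kim, Lee and Nowak \cite{DKLN}. For mixed norm estimates for linear equations in non-divergence form, see Dong and Ryu \cite{DR} and the references there.

Negative results are known for local equations. Colombo and Tione \cite{CT} constructed irregular very weak solutions of the $p$-Laplace equation. Bechtel, Mooney and Veraar \cite{BMV} disproved maximal $L^p$-regularity, $p\neq2$, for measurable coefficients.

\subsection{Main results}
For $z_0=(x_0,t_0)$ we write $B_r=B_r(x_0)$, $\Lambda_r=(t_0-r^{2s},t_0+r^{2s})$, $Q_r=B_r\times\Lambda_r$ and $\cQ_r=B_r\times B_r\times\Lambda_r$. We set
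\[
\|v\|_{L^1_{2s}}=\int_{\R^n}\frac{|v(y)|\,dy}{(1+|y|)^{n+2s}},\qquad
\Tail(F;B_r)(x,t)=\int_{\R^n\setminus B_r}\frac{|F(x,y,t)|+|F(y,x,t)|}{|y-x_0|^{n+s}}\,dy .
\]

\begin{defn}
Let $F\in L^2_{\rm loc}(\Omega\times\Omega_T;d\mu\,dt)$ with $\Tail(F;B_r)\in L^2(Q_r)$ whenever $Q_r\Subset\Omega_T$, and let $g\in L_{\rm loc}^{2(n+2s)/(n+4s)}(\Omega_T)$. A \emph{weak solution} is a function
\[
u\in L^2_{\rm loc}(0,T;W^{s,2}_{\rm loc}(\Omega))\cap C(0,T;L^2_{\rm loc}(\Omega))\cap L^2_{\rm loc}(0,T;L^1_{2s})
\]
which satisfies \eqref{eq} in the sense of distributions.
\end{defn}

\begin{defn}
For $h\in\R^n$ let
\[
\mathcal O_h(x,y,t)=\sup_{\xi\ne0}\frac{|\A(x+h,y+h,t,\xi)-\A(x,y,t,\xi)|}{|\xi|}.
\]
We call $\A$ \emph{$(\delta,R)$-invariant} in $\Omega_T$ if $\fint_{\cQ_r}\mathcal O_h\,dx\,dy\,dt\le\delta$ whenever $|h|\le r\le R$ and $Q_{2r}\subset\Omega_T$.
\end{defn}

If $A$ is $(\delta,R)$-vanishing in the sense of \cite{BKK}, then $A\Phi$ is $(c\delta,R/2)$-invariant, by the triangle inequality on $\cQ_{2r}$. Every nonlinearity of the form $\A(x-y,t,\xi)$ is $(0,R)$-invariant, however rough it is in $x-y$ and $t$.

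The threshold is
\[
\sigma_*=s\Big(\frac2m-1\Big),\qquad m=\min\{p,q,2\}.
\]
For the non-divergence datum we fix $1<p_1<p$ and $1\le q_1\le q$ such that
\[
\theta:=s-\sigma-2s\Big(\frac1{p_1}-\frac1p\Big)-n\Big(\frac1{q_1}-\frac1q\Big)\ge0 .
\]

\begin{thm}\label{main}
There is $\eps_0=\eps_0(n,s,L)>0$ with the following property. Assume \eqref{struct}, \eqref{range} and one of the conditions
\begin{enumerate}
\item[(i)] $\sigma>\sigma_*-\eps_0(1-\frac1m)$; in particular, $\sigma\ge\sigma_*$ is enough;
\item[(ii)] $\A$ is linear in $\xi$.
\end{enumerate}
Then there is $\delta=\delta(n,s,L,p,q,\sigma)>0$ such that, if $\A$ is $(\delta,R)$-invariant in $\Omega_T$, every weak solution of \eqref{eq} satisfies
\begin{equation}\label{est}
\begin{aligned}
\|d_su\|_{X(\cQ_r)}&\le c\|F\|_{X(\cQ_{2r})}+c\,r^{s-\sigma}\|\Tail(F;B_{2r})\|_{L^p_tL^q_x(Q_{2r})}+c\,r^\theta\|g\|_{L^{p_1}_tL^{q_1}_x(Q_{2r})}\\
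&\quad+c\,r^{\frac nq+s-\sigma}\bigg\|\int_{\R^n}\frac{|u(y,\cdot)-u_0|}{(r+|y-x_0|)^{n+2s}}\,dy\bigg\|_{L^p(\Lambda_{2r})}
\end{aligned}
\end{equation}
for all $Q_{2r}\Subset\Omega_T$ with $r\le R$ and all $u_0\in\R$. Here $c=c(n,s,L,p,q,\sigma,p_1,q_1)$. In particular, $u\in L^p(\Lambda_r;W^{s+\sigma,q}(B_r))$ whenever the right-hand side is finite.
\end{thm}

\begin{thm}\label{sharp}
Assume \eqref{range} and $\sigma<\sigma_*$. Then there is $L=L(n,s,p,q,\sigma)$ for which \eqref{est} fails. More precisely, for every $c>0$ there are a nonlinearity $\A(x-y,t,\xi)$ satisfying \eqref{struct}, a bounded compactly supported $F$, a bounded weak solution in $\R^{n+1}$ with $g=0$, and a cylinder on which \eqref{est} with $u_0=0$ is false.
\end{thm}

Hence, within \eqref{range}, \emph{the estimate holds for all $L$ if and only if $s+\sigma\ge2s/\min\{p,q,2\}$.}

\begin{rmk}
Theorem \ref{main} contains \cite[Theorem 1.1]{BKK}. Indeed, $\Tail(d_0f;B_{2r})$ is bounded by $cr^{-s}$ times the sum of $|f-(f)_{B_{2r}}|$ and the tail of $f-(f)_{B_{2r}}$. For $p=q>2$ the range in \eqref{old} becomes $0\le\sigma<\min\{s,1-s\}$. The exponent of $g$ drops to the value given by scaling,
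\[
p_1=q_1=\frac{q(n+2s)}{n+2s+q(s-\sigma)},
\]
which stays bounded as $q\to\infty$. The right-hand side of \eqref{est} contains neither the energy of $u$ nor a supremum in time. Moreover, the two exponents are independent and may be smaller than $2$.
\end{rmk}

\begin{rmk}
If $s>\frac12$ and $\min\{p,q\}\le2s$, then $\sigma_*\ge1-s$. In this case no $\sigma$ in \eqref{range} works for all nonlinear equations, while every $\sigma$ works for linear ones.
\end{rmk}

\begin{rmk}
The examples in Theorem \ref{sharp} use the dependence of $\A$ on $x-y$ and $t$. We do not decide whether the threshold is lower in the subclass \eqref{model} with nonlinear $\Phi$ and $A$ close to a function of $t$ alone.
\end{rmk}

\subsection{Working methods and novelties}
As in \cite{CCV,DKLN}, we use that a difference $u(\cdot+h)-u$ solves a linear equation with a measurable kernel. We test it with a solution $\phi$ of the dual equation whose initial datum has mean zero, in the spirit of Stampacchia's duality method. Since $\phi$ decays, second differences of $u$ are much smaller than first differences, up to the data. A Marchaud inequality and the Fefferman-Stein inequality then give the estimate. No covering of level sets and no freezing of coefficients is needed.

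The threshold comes from $\phi$. It is bounded and has finite energy, so it has $2s/\rho'$ derivatives in $L^{\rho'}$ for $\rho\le2$. The argument requires $\rho<\min\{p,q\}$ and more than $s-\sigma$ derivatives. Meyers' perturbation argument \cite{M} gives the small gain which includes the endpoint. We localize by Widman's hole-filling device \cite{W}.

Theorem \ref{sharp} rests on an explicit inverse cascade. Threshold interactions turn oscillations at one scale into a directed transport of mass, which builds the oscillations at the next larger scale. The general idea of producing large scales from small ones comes from convex integration \cite{DS}; Cheskidov and Liu \cite{CL} use an inverse cascade for a different problem, linear advection-diffusion. Our cascade has two free parameters, which range over a triangle. Its three vertices give the three exponents $s$, $2s/q$ and $2s/p$.

\subsection{Plan of the paper}
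Section \ref{s2} collects notation and auxiliary facts. Section \ref{s3} treats the dual problem, and Section \ref{s4} proves an a priori estimate for compactly supported solutions. Theorem \ref{main} is proved in Section \ref{s5} and Theorem \ref{sharp} in Section \ref{s6}. The appendix contains the self-improving estimate used in Section \ref{s3}.

\section{Preliminaries and Notations}\label{s2}
We put $\beta=s+\sigma$, so that $(2s-1)_+<\beta<\min\{2s,1\}$. The seminorm of $W^{\beta,q}(\R^n)$ is $[\,\cdot\,]_{\beta,q}$. We abbreviate $X=X(\R^{2n}\times\R)$, $Y=L^p_tL^q_x$ and $\A(d_su)=\A(x,y,t,d_su)$, and we extend $\A$ by $\A=\xi$ for $t\notin(0,T)$. The shift $\tau_h$ adds $h$ to every spatial variable, and $\delta_h=\tau_h-1$. An \emph{energy solution} is a solution on $\R^n$ times an interval which lies in $L^2_tH^s_x\cap C_tL^2_x$ and has time derivative in $L^2_tH^{-s}_x$.

The structure of \eqref{eq} and the estimate \eqref{est} are invariant under translations, under $u\mapsto u-u_0$, and under the scaling
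\begin{equation}\label{scaling}
\tilde u=r^{-s}u(rx,r^{2s}t),\quad \tilde\A=\A(rx,ry,r^{2s}t,\xi),\quad \tilde F=F(rx,ry,r^{2s}t),\quad \tilde g=r^sg(rx,r^{2s}t).
\end{equation}

The operator $\cL=d_s^*d_s$ is a positive multiple of $(-\Delta)^s$. Let $P_t=e^{-t\cL}$. By Young's inequality and scaling,
\begin{equation}\label{heat}
\|P_tv\|_q+t^{\frac\beta{2s}}[P_tv]_{\beta,q}\le c\,t^{-\frac n{2s}(\frac1{q_1}-\frac1q)}\|v\|_{q_1}\qquad(1\le q_1\le q).
\end{equation}
Let $M$ be the maximal operator in time and $M_\rho f=(M|f|^\rho)^{1/\rho}$. By the Fefferman-Stein inequality \cite{FS}, $M_\rho$ is bounded on $L^p(\R;\ell^q)$ if $1\le\rho<\min\{p,q\}$.

For $k\in\Z$ set $\omega_k(v)=\sup_{|z|\le2^{-k}}\|\delta_zv\|_q$. We recall that $[v]_{\beta,q}\approx\|(2^{k\beta}\omega_k(v))_k\|_{\ell^q}$.

\begin{lem}\label{marchaud}
There is $\chi\in C_c^\infty(B_1)$, depending only on $n,\beta,q$, such that with $\chi_k=2^{kn}\chi(2^k\cdot)$,
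\[
[v]_{\beta,q}\le c\sum_{i=1}^n\Big\|\big(2^{k\beta}\|\chi_k*\delta^2_{2^{-k}e_i}v\|_q\big)_{k\in\Z}\Big\|_{\ell^q}\qquad\text{for }v\in W^{\beta,q}(\R^n).
\]
\end{lem}
\begin{proof}
Let $a^i_k=\|\delta_{2^{-k}e_i}v\|_q$. Binary expansion of the coordinates of $z$ gives $\omega_k\le\sum_i\sum_{j\ge k}a^i_j$. Hence $[v]_{\beta,q}\le c\sum_i\|(2^{k\beta}a_k^i)\|_{\ell^q}$. Take $\chi\ge0$ with integral one and support in $B_{2^{-J}}$. From $2\delta_h=\delta_{2h}-\delta_h^2$ we get
\[
2a_k^i\le a^i_{k-1}+\|\chi_k*\delta^2_{2^{-k}e_i}v\|_q+4\omega_{k+J}.
\]
Multiply by $2^{k\beta}$ and take the $\ell^q$ norm. The first term on the right is absorbed because $2^\beta<2$. The last one contributes $c2^{-J\beta}[v]_{\beta,q}$ and is absorbed for large $J$.
\end{proof}

We quote two facts on linear equations. Put
\[
w(x)=(1+|x|)^{-n-2s},\qquad \Gamma_t(x)=t^{-\frac n{2s}}w(t^{-\frac1{2s}}x).
\]

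\begin{lem}\label{quoted}
Let $a(x,y,t)=a(y,x,t)$ be measurable with values in $[L^{-1},L]$, and let $\phi$ be the energy solution of
\begin{equation}\label{lin}
\phi_t+d_s^*(a\,d_s\phi)=0\quad\text{for }t>0,\qquad\phi(0)=\psi\in L^2(\R^n).
\end{equation}
There are $c$ and $\alpha_0>0$, depending only on $n,s,L$, such that
\[
{\rm(a)}\quad|\phi(t)|\le c\,\Gamma_t*|\psi|,\qquad\qquad
{\rm(b)}\quad[\phi(t)]_{C^{\alpha_0}(\R^n)}\le c\,t^{-\frac{\alpha_0}{2s}}\|\psi\|_\infty .
\]
\end{lem}
Part (a) is the heat kernel bound of \cite{MM} and \cite[Theorem 1.1]{KW1}. Part (b) is the interior H\"older estimate \cite{CCV,FK}, \cite[Theorem 1.5]{KW2}, applied to the bounded function $\phi$.

The next identity describes the effect of a cutoff.

\begin{lem}\label{cutoff}
Let $u$ be a weak solution, $B\times\Lambda\Subset\Omega_T$ a cylinder, $\zeta\in C_c^\infty(B\times\Lambda)$ and $H=\A(d_su)-F$. Then, in $\R^{n+1}$,
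\[
(\zeta u)_t+d_s^*\big(\one_{B\times B}\,\zeta(x,t)H\big)=\zeta g+\zeta_tu-g_1-g_2,
\]
where $g_1,g_2\in L^2(\R^{n+1})$ are given by
\[
g_1(y,t)=\one_B(y)\int_B\frac{H\,d_s\zeta}{|x-y|^n}\,dx,\qquad
g_2(x,t)=\zeta(x,t)\int_{\R^n\setminus B}\frac{H(x,y,t)-H(y,x,t)}{|x-y|^{n+s}}\,dy .
\]
\end{lem}
\begin{proof}
Test with $\zeta\varphi$, and use $d_s(\zeta\varphi)=\zeta(x)d_s\varphi+\varphi(y)d_s\zeta$ on $B\times B$. The Cauchy-Schwarz inequality gives $g_1\in L^2$, and the tail assumptions give $g_2\in L^2$.
\end{proof}

Finally we recall the iteration lemma \cite[Lemma 6.1]{G}. Let $Z\ge0$ be bounded on $[1,\frac54]$, let $\vartheta<1$, and suppose that $Z(r_1)\le\vartheta Z(r_2)+C(r_2-r_1)^{-N}$ for all $r_1<r_2$. Then $Z(1)\le c(\vartheta,N)\,C$.

\section{Energy estimates for the dual problem}\label{s3}

\begin{lem}\label{dual}
Let $\psi\in C_c^\infty(B_2)$ have integral zero, and let $\phi$ solve \eqref{lin}. There is $\eps_0=\eps_0(n,s,L)>0$ such that the following hold.
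\begin{enumerate}
\item[(a)] For $t\ge1$ we have $|\phi(t)|\le K_t$, where the function $K_t$ does not depend on $a$, and $\|K_t\|_1$ decreases to $0$ as $t\to\infty$.
\item[(b)] For every $\sT\ge1$ we have $|\phi(x,t)|\le c_\sT w(x)$ for $0\le t\le2\sT$.
\item[(c)] For $1<\rho\le2$ and $\gamma=(2s+\eps_0)/\rho'$,
\begin{equation}\label{dualc}
\int_0^{2\sT}\iint_{|x-y|<1}\bigg|\frac{\phi(x,t)-\phi(y,t)}{w(x)|x-y|^\gamma}\bigg|^{\rho'}w(x)\,d\mu\,dt\le c_\sT .
\end{equation}
\end{enumerate}
The constants $c_\sT$ depend only on $n,s,L,\psi,\rho$ and $\sT$.
\end{lem}

\begin{proof}
Lemma \ref{quoted}(a) gives (b), and also $|\phi(t)|\le c\Gamma_t$ for $t\ge1$.

Let $f\in L^1\cap L^2$, and solve the adjoint equation backwards from $v(t)=f$. Apply Lemma \ref{quoted}(a) on $(t/2,t)$ and Lemma \ref{quoted}(b) on $(0,t/2)$. Since $\psi$ has mean zero, we obtain
\[
\Big|\int\phi(t)f\Big|=\Big|\int\psi\,v(0)\Big|\le c[v(0)]_{C^{\alpha_0}}\le c\,t^{-\frac{n+\alpha_0}{2s}}\|f\|_1 .
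\]
So (a) holds with $K_t=c\min\{\Gamma_t,t^{-(n+\alpha_0)/2s}\}$, because $\|K_t\|_1=c\int\min\{w,t^{-\alpha_0/2s}\}\,dx$.

For (c), let $\eta$ be a standard cutoff between $B_2(x_0)$ and $B_3(x_0)$. We test \eqref{lin} with $\eta^2\phi$ and use the identity
\[
d_s\phi\,d_s(\eta^2\phi)=|d_s(\eta\phi)|^2-\phi(x)\phi(y)|d_s\eta|^2 .
\]
By (b) and the inequality $w*w\le cw$,
\[
\int_0^{2\sT}\iint_{B_2(x_0)\times B_2(x_0)}|d_s\phi|^2d\mu\,dt
\le c\|\eta\psi\|_2^2+c_\sT\iint w(x)w(y)|d_s\eta|^2d\mu\le c_\sT w(x_0)^2 .
\]
Let $\nu=1+\frac s{n+2s}$. Then $w^{2-\nu}$ is integrable. Multiplying by $w(x_0)^{-\nu}$ and integrating in $x_0$, we get
\[
\int_0^{2\sT}\iint_{|x-y|<1}|d_s\phi|^2w(x)^{-\nu}d\mu\,dt\le c_\sT .
\]
By Lemma \ref{meyers}, the same bound holds with the weight $|x-y|^{-2\eps}$ in place of $w^{-\nu}$, where $\eps=\eps(n,s,L)>0$. By H\"older's inequality, it holds with the weight $w(x)^{-1}|x-y|^{-\eps_0}$, where $\eps_0=2\eps(1-1/\nu)$. This is \eqref{dualc} for $\rho'=2$. The case $\rho'>2$ follows, since $|\phi(x,t)-\phi(y,t)|\le c_\sT w(x)$ for $|x-y|<1$.
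\end{proof}

\section{Difference estimates}\label{s4}
In this section and the next, the cylinders $Q_r$ are centered at the origin. Both sections are first carried out in case (i) of Theorem \ref{main}. They are then repeated in case (ii), where the result of case (i) is used.

\begin{prop}\label{global}
Assume \eqref{struct}, \eqref{range}, and (i) or (ii). There is $\delta=\delta(n,s,L,p,q,\sigma)>0$ with the following property. Let $\A$ be $(\delta,1)$-invariant in $Q_2$. Let $U$ be an energy solution of \eqref{eq} in $\R^{n+1}$, with $F\in L^2(d\mu\,dt)$ and $g\in L^2$. Suppose that $U=0$ outside $Q_{3/2}$, and that $F(x,y,t)=0$ unless $(x,t)$ or $(y,t)$ lies in $Q_{3/2}$. If $\|d_sU\|_X<\infty$, then
\[
\|d_sU\|_X\le c\big(\|F\|_X+\|g\|_Y+\|U\|_Y\big).
\]
\end{prop}

\begin{proof}
In case (i), choose $\rho\in(1,m)$ so close to $m$ that $\gamma=(2s+\eps_0)/\rho'>s-\sigma$. This is possible precisely because of (i). In case (ii), choose any $\rho\in(1,m)$ and any $\gamma$ with $\max\{s,s-\sigma\}<\gamma<\min\{2s,1\}$. In both cases
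\[
\eta:=\min\{s-\sigma,\ \gamma-s+\sigma\}>0 .
\]
Let $D_j=\{2^{-j}\le|x-y|<2^{1-j}\}$ and $\langle H\rangle_j(t)=2^{j\sigma}\|H(t)\|_{L^q(D_j,\mu)}$. Then $\|H\|_X\approx\|(\langle H\rangle_j)_j\|_{L^p(\ell^q)}$.

Fix $\sT,J\ge1$. We claim that there is $k_0=k_0(n,s,\sT,J)$ such that, for $k\ge k_0$ and $h=2^{-k}e_i$, we have at every time
\begin{equation}\label{key}
\begin{aligned}
2^{k\beta}\|\chi_k*\delta_h^2U\|_q&\le c\|K_\sT\|_1M_\rho[2^{k\beta}\omega_k(U)]+c_\sT2^{-k(s-\sigma)}M_\rho[\|g\|_q]\\
&\quad+\sum_{j\in\Z}\Big(c_\sT2^{-\eta|j|}M_\rho[\langle F\rangle_{k+j}]+\lambda_jM_\rho[\langle d_sU\rangle_{k+j}]\Big).
\end{aligned}
\end{equation}
Here $\lambda_j=c_\sT2^{-\eta|j|}$ for $|j|>J$, and $\lambda_j=c_{\sT,J}\,\delta^{1/\rho'}$ for $|j|\le J$.

Suppose that \eqref{key} holds. For $k<k_0$ its left-hand side is at most $c2^{k\beta}\|U\|_q$. Lemma \ref{marchaud} and the Fefferman-Stein inequality then give
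\[
\|d_sU\|_X\le\big(c\|K_\sT\|_1+c_\sT2^{-\eta J}+c_{\sT,J}\,\delta^{1/\rho'}\big)\|d_sU\|_X+c_{\sT,J}\big(\|F\|_X+\|g\|_Y+\|U\|_Y\big).
\]
Choosing first $\sT$, then $J$, and then $\delta$, we obtain the proposition.

It remains to prove \eqref{key}. By \eqref{scaling} we may take $k=0$. Put $R_0=n+2^{J+1}+(2\sT)^{1/2s}$. If $k_0$ is large, then after this scaling $\A$ is $(\delta,R_0)$-invariant in a cylinder which contains $Q_{3R_0}(z)$ whenever $\cQ_{R_0}(z)$ meets the support of $F$, $\tau_hF$ or $\tau_hd_sU$.

\smallskip\noindent\textbf{Step 1. The duality identity.}
Let $v=\delta_hU$. By \eqref{struct}, $\A(d_s\tau_hU)-\A(d_sU)=a_0\,d_sv$ with $a_0\in[L^{-1},L]$. Let $a$ be the symmetrization of $a_0$ in $(x,y)$. Then
\[
v_t+d_s^*(a\,d_sv)=d_s^*(\delta_hF+E)+\delta_hg,\qquad E=(\A-\tau_h\A)(\tau_hd_sU),
\]
and $|E|\le\mathcal O_h|\tau_hd_sU|$ with $\mathcal O_h\le L$.

Fix $(x_0,t_0)$ and put $\psi(x)=\chi(h-x)-\chi(-x)$. Let $\phi$ solve \eqref{lin} with the coefficient $a(x+x_0,y+x_0,t_0-t)$, and set $\tilde\phi(x,t)=\phi(x-x_0,t_0-t)$. Then $\int v(t_0)\tilde\phi(t_0)=\chi*\delta_h^2U(x_0,t_0)$ and
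\[
\frac d{dt}\int v\tilde\phi\,dx=\iint(\delta_hF+E)\,d_s\tilde\phi\,d\mu+\int\delta_hg\,\tilde\phi\,dx .
\]
Integrate over $(t_0-\tau,t_0)$ and average over $\tau\in(\sT,2\sT)$. With $I=(t_0-2\sT,t_0)$, Lemma \ref{dual} yields
\begin{equation}\label{point}
\begin{aligned}
|\chi*\delta_h^2U(x_0,t_0)|&\le\fint_\sT^{2\sT}K_\tau*|v(t_0-\tau)|(x_0)\,d\tau+c_\sT\int_Iw*|\delta_hg(t)|(x_0)\,dt\\
&\quad+\sum_{j\in\Z}\int_I\iint_{D_j}\big(|\delta_hF|+|E|\big)|d_s\tilde\phi|\,d\mu\,dt .
\end{aligned}
\end{equation}
We take the $L^q$ norm in $x_0$. The first two terms give the first two terms in \eqref{key}.

\smallskip\noindent\textbf{Step 2. The flux terms.}
Put $W=w(x-x_0)+w(y-x_0)$ and
\[
N_j(H)(x_0)=\Big(\int_I\iint_{D_j}|H|^\rho\,W\,d\mu\,dt\Big)^{1/\rho}.
\]
Use Minkowski's and Young's inequalities in $L^{q/\rho}$, and then H\"older's inequality on the annuli $\{y:(x,y)\in D_j\}$. This gives
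\[
\|N_j(H)\|_q\le c\Big(\int_I\|H(t)\|^\rho_{L^q(D_j,\mu)}dt\Big)^{1/\rho}\le c_\sT2^{-j\sigma}M_\rho[\langle H\rangle_j](t_0).
\]
Let $H$ be $\delta_hF$ or $E$. By H\"older's inequality for the measure $W\,d\mu\,dt$,
\[
\int_I\iint_{D_j}|H||d_s\tilde\phi|\,d\mu\,dt\le
\begin{cases}c_\sT2^{j(s-\gamma)}N_j(H)&\text{if }j\ge1,\\ c_\sT2^{js}N_j(H)&\text{if }j\le0.\end{cases}
\]
For $j\le0$ we have used $|d_s\tilde\phi|\le c_\sT2^{js}W$. For $j\ge1$ we have used \eqref{dualc}; in case (ii) this is justified in Step 3. So the $j$-th term has $L^q$ norm at most $c_\sT2^{-\eta|j|}M_\rho[\langle H\rangle_j](t_0)$. This settles all terms containing $F$, and the terms containing $E$ with $|j|>J$.

Let $|j|\le J$, so that $|d_s\tilde\phi|\le c_{\sT,J}W$ on $D_j\times I$. Cover $D_j\times I$ by the cylinders $\cQ_{R_0}(\nu,t_0)$, $\nu\in\Z^n$. On each of them $W\le c_{\sT,J}\,w(\nu-x_0)$. On those which meet the support of $\tau_hd_sU$, the mean of $\mathcal O_h^{\rho'}$ is at most $L^{\rho'-1}\delta$. Since $\sum_\nu w(\nu-x_0)\le c$, H\"older's inequality gives
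\[
\int_I\iint_{D_j}|E||d_s\tilde\phi|\,d\mu\,dt\le c_{\sT,J}\,\delta^{1/\rho'}N_j(\tau_hd_sU).
\]
This proves \eqref{key} in case (i).

\smallskip\noindent\textbf{Step 3. The linear case.}
We need \eqref{dualc} with the larger exponent $\gamma$, but only on the set where $\delta_hF$ or $E$ is nonzero. If $\A=A(x,y,t)\xi$, then $a$ is the symmetrization of $A$. Thus $a\xi$ has the same invariance property as $\A$, also after reversing time.

Extend $\phi$ by $\psi$ to $t<0$. The extension solves \eqref{eq} with the nonlinearity $a\xi$, the flux datum $\one_{\{t<0\}}a\,d_s\psi$, and no other source. Let $\nu\in\Z^n$ be such that $\cQ_{R_1}(\nu+x_0,t_0)$ meets the set in question, where $R_1=n+1+(2\sT)^{1/2s}\le R_0$. We apply Theorem \ref{main}(i) on $Q_{R_1}(\nu,0)$, with $(p,q,\sigma)$ replaced by $(\rho',\rho',\gamma-s)$. This is allowed if $\delta$ is small. By Lemma \ref{dual}(b) and $w*w\le cw$, the right-hand side of \eqref{est} is at most $c_\sT w(\nu)$. Therefore
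\[
\int_0^{2\sT}[\phi(t)]^{\rho'}_{W^{\gamma,\rho'}(B_{n+1}(\nu))}\,dt\le c_\sT w(\nu)^{\rho'} .
\]
Multiplying by $w(\nu)^{1-\rho'}$ and summing over $\nu$ gives the required bound.
\end{proof}

\section{\texorpdfstring{$L^p_tL^q$}{LpLq}-estimate of \texorpdfstring{$d_su$}{dsu}}\label{s5}
Let $\delta$ be as in Proposition \ref{global}, and let $\A$ be $(\delta,1)$-invariant in $Q_2$. We first prove a local a priori estimate.

\begin{lem}\label{local}
Let $u$ be an energy solution of \eqref{eq} on $\R^n\times\Lambda_2$, with $F\in L^2(d\mu\,dt)$ and $g\in L^2$. If $\|d_su\|_{X(\cQ_{5/4})}<\infty$, then
\[
\|d_su\|_{X(\cQ_1)}\le c\,\mathcal R,\qquad
\mathcal R=\|F\|_X+\|g\|_{Y(Q_{5/4})}+\|u\|_{L^p(\Lambda_2;L^1_{2s})} .
\]
\end{lem}

\begin{proof}
Let $Z(r)=\|d_su\|_{X(\cQ_r)}$, $1\le r_1<r_2\le\frac54$, $d=r_2-r_1$ and $B=B_{r_2}$. Take $0\le\zeta\le1$ with $\zeta=1$ on $Q_{r_1}$, support in $Q_{r_1+d/2}$, and $|\nabla\zeta|+|\zeta_t|\le c/d$. By Lemma \ref{cutoff}, $U=\zeta u$ is an energy solution in $\R^{n+1}$ with the data
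\[
F'=\A(d_sU)-\one_{B\times B}\,\zeta(x,t)\big(\A(d_su)-F\big),\qquad g'=\zeta g+\zeta_tu-g_1-g_2 .
\]
These satisfy the hypotheses of Proposition \ref{global}.

We have $d_sU=\zeta(x)d_su+u(y)d_s\zeta$, and $\A(\zeta\xi)=\zeta\A(\xi)$ when $\zeta\in\{0,1\}$. So on $B\times B$,
\[
|F'|\le|F|+L|u(y)||d_s\zeta|+2L|d_su|\,\one_{\cQ_{r_2}\setminus\cQ_{r_1}} .
\]
Outside $B\times B$ we have $|F'|\le L|d_sU|$, and $d_sU=0$ unless $|x-y|\ge d/2$. Since $0<\beta<1$, it follows that
\[
\|F'\|_X\le\|F\|_X+cd^{-1}\|u\|_{Y(Q_{r_2})}+2L\|d_su\|_{X(\cQ_{r_2}\setminus\cQ_{r_1})} .
\]

In $g_1$, we split the part containing $d_su$ at $|x-y|=\tau\in(0,1]$. Using H\"older's inequality and $s-1<\sigma<s$, we find
\begin{align*}
\|g_1\|_Y&\le cd^{-1}\|F\|_X+cd^{-1}\tau^{1-s+\sigma}Z(r_2)+c\tau^{-2s}\|u\|_{Y(Q_{r_2})},\\
\|g_2\|_Y&\le cd^{-n-2s}\big(\mathcal R+\|u\|_{Y(Q_{r_2})}\big).
\end{align*}
Comparing $u(x)$ with its mean over $B\cap B_{\tau'}(x)$, where $\tau'\in(0,1]$, we also have
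\[
\|u\|_{Y(Q_{r_2})}\le c\,\tau'^{\,\beta}Z(r_2)+c\,\tau'^{\,-n}\mathcal R .
\]

Let $\eps>0$. We choose $\tau$, and then $\tau'$, to be suitable small multiples of powers of $d$. Proposition \ref{global} then gives
\[
Z(r_1)\le c_1\|d_su\|_{X(\cQ_{r_2}\setminus\cQ_{r_1})}+\eps Z(r_2)+c_\eps d^{-N}\mathcal R,
\]
where $c_1$ and $N$ do not depend on $d$ or $\eps$.

Let $\kappa=\max\{p,q\}$. For $H_1,H_2$ with disjoint supports we have $\|H_1\|_X^\kappa+\|H_2\|_X^\kappa\le\|H_1+H_2\|_X^\kappa$. This follows from $\ell^q\subset\ell^\kappa$ and the reverse Minkowski inequality in $L^{p/\kappa}$. Hence
\[
\|d_su\|^\kappa_{X(\cQ_{r_2}\setminus\cQ_{r_1})}\le Z(r_2)^\kappa-Z(r_1)^\kappa .
\]
With $C=(3c_1)^\kappa$ and $(3\eps)^\kappa=\frac12$, we arrive at
\[
(C+1)Z(r_1)^\kappa\le(C+\tfrac12)Z(r_2)^\kappa+cd^{-N\kappa}\mathcal R^\kappa .
\]
The iteration lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
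By \eqref{scaling} we may assume that $z_0=0$, $r=1$ and $u_0=0$. Let $\mathcal R$ now be the sum of the four terms on the right of \eqref{est}; we may assume that it is finite. All functions below are considered for $t\in\Lambda_2$. Fix $\zeta\in C_c^\infty(Q_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_{7/4}$.

\smallskip\noindent\textbf{Step 1. Removal of $g$.}
Let $G(t)=\int_{-\infty}^tP_{t-\tau}(\zeta g)(\tau)\,d\tau$. Since $\zeta g\in L^{2(n+2s)/(n+4s)}$, the parabolic Sobolev embedding gives $G\in L^2_tH^s_x\cap C_tL^2_x$. By \eqref{heat},
\[
\|P_t\|_{L^{q_1}\to W^{\beta,q}}\le c\,t^{-1+\frac1{p_1}-\frac1p+\frac\theta{2s}}\qquad\text{for bounded }t.
\]
The Hardy-Littlewood-Sobolev inequality in time therefore yields $\|d_sG\|_X+\|G\|_Y\le c\mathcal R$.

Put $V=\zeta u-G$. By Lemma \ref{cutoff}, $V\in L^2_tH^s_x$ and $V_t\in L^2_tH^{-s}_x$, and $V$ vanishes at the initial time. In $Q_{3/2}$ we have $V_t+d_s^*\A(d_sV)=d_s^*F_0+g_0$, where
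\begin{align*}
F_0&=\one_{\cQ_2}F+d_sG+\A(d_sV)-\A(d_s(\zeta u)),\\
g_0&=\one_{Q_{3/2}}\,d_s^*\big[\A(d_s(\zeta u))-\A(d_su)+(1-\one_{\cQ_2})F\big].
\end{align*}
We have $|F_0|\le\one_{\cQ_2}|F|+(1+L)|d_sG|$. The bracket defining $g_0$ vanishes on $\cQ_{7/4}$. So $g_0$ is a function, and by \eqref{struct},
\[
|g_0|\le c\|u(t)\|_{L^1_{2s}}+c\Tail(F;B_2).
\]
Thus $F_0\in L^2(d\mu\,dt)$, $g_0\in L^2$ and
\[
\|F_0\|_X+\|g_0\|_Y+\|V\|_{L^p(\Lambda_2;L^1_{2s})}\le c\mathcal R .
\]

\smallskip\noindent\textbf{Step 2. Approximation.}
The distribution $S=V_t+d_s^*\A(d_sV)-d_s^*F_0-g_0$ lies in $L^2_tH^{-s}_x$ and vanishes in $Q_{3/2}$. By truncation and mollification we find $S_\eps\in C_c^\infty$ which vanish in $Q_{5/4}$ and converge to $S$ in that space. Define
\[
\A_\eps=\begin{cases}\xi&\text{if }|x-y|<\eps,\\ \A&\text{otherwise},\end{cases}\qquad F_\eps=\one_{\{|x-y|\ge\eps\}}F_0 .
\]
Then $\A_\eps$ satisfies \eqref{struct}, is $(\delta,1)$-invariant in $Q_2$, and is linear if $\A$ is. Consider, with zero initial datum,
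\[
\partial_tV_\eps+\cL V_\eps=d_s^*\big[d_sV_\eps-\A_\eps(d_sV_\eps)\big]+d_s^*F_\eps+g_0+S_\eps .
\]
The first term on the right is a Lipschitz map of $V_\eps$ in $L^2$ and in $L^q$, and it vanishes at $0$. The other terms lie in $L^2\cap Y$, because $\sigma<s$. Picard iteration in Duhamel's formula gives an energy solution $V_\eps\in C_t(L^2\cap L^q)$. By \eqref{heat} and $\beta<2s$, we have $\|d_sV_\eps\|_X<\infty$. So Lemma \ref{local} applies, and
\[
\|d_sV_\eps\|_{X(\cQ_1)}\le c\mathcal R+c\|V_\eps\|_{L^p(\Lambda_2;L^1_{2s})} .
\]

Subtract the equations for $V_\eps$ and $V$, and test with $V_\eps-V$. By monotonicity,
\[
\sup_t\|V_\eps-V\|_2\le c\big\|\one_{\{|x-y|<\eps\}}(|d_sV|+|F_0|)\big\|_{L^2(d\mu\,dt)}+c\|S_\eps-S\|_{L^2_tH^{-s}_x}\longrightarrow0 .
\]
Fatou's lemma gives $\|d_sV\|_{X(\cQ_1)}\le c\mathcal R$. Since $u=V+G$ in $Q_1$, this proves \eqref{est}.
\end{proof}

\section{Failure below the threshold}\label{s6}

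\subsection{Parameters}
Let $\sigma<\sigma_*$, that is, $\beta<\max\{s,2s/q,2s/p\}$. Then we can choose $\alpha,\vartheta>0$ with $2\alpha+\vartheta<2s$, and $\eps\in(0,\alpha)$, such that
\begin{equation}\label{expo}
\beta+\eps<\alpha+\frac\vartheta q+\frac{2s-2\alpha-\vartheta}p .
\end{equation}

Fix a nonnegative $\Theta\in C_c^\infty((0,1)^n)$ such that $\Pi=-\partial_1\Theta$ satisfies
\[
\max\Pi=1,\qquad \Pi\ge-\tfrac18,\qquad \Pi\le0\ \text{ on }\{x_1\le\tfrac34\}.
\]
A profile which rises slowly in $x_1$ and then drops steeply has these properties. Put $c_0=|\{\Pi\ge\frac34\}|$ and $c_1=1+2\int\Theta$.

Let $\lambda$ be a large integer, and set
\begin{gather*}
h=\lambda^{-1},\qquad \kappa=(\log\lambda)^{-2},\qquad \ell\in(\Z+\tfrac12)h\ \text{ with }|\ell-\lambda^{-\alpha}|\le h,\qquad b=\lambda^\eps\ell,\\
M_0=\Big\lceil\frac{\max\Theta}{c_0\kappa b\ell}\Big\rceil,\qquad M_1=\lfloor\lambda^\vartheta\rfloor,\qquad T_0=\kappa^{2s},\qquad T_1=h^{2s}T_0 .
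\end{gather*}
Until the end of the proof of Proposition \ref{cascade}, constants $c$ do not depend on $\lambda$. We call a quantity \emph{negligible} if it is $O(\lambda^{-c})$ for some $c>0$. This property is preserved under multiplication by powers of $1/\kappa$. Since $M_0=\lambda^{2\alpha-\eps+o(1)}$, the following are negligible:
\begin{equation}\label{negl}
\ell,\qquad h/\ell,\qquad b\ell,\qquad M_0\ell^2,\qquad M_0bh,\qquad M_0M_1h^{2s}.
\end{equation}

A \emph{$k$-cube} is a set $h^k(\nu+[0,1)^n)$ with $\nu\in\Z^n$. For a family $\cS$ of $k$-cubes, $\Pi_\cS$ and $\Theta_\cS$ are the sums of the copies of $\Pi$ and $\Theta$ carried to these cubes by translation and dilation, with unchanged heights. For $0$-cubes we have
\begin{equation}\label{persist}
\|P_t\Pi_\cS-\Pi_\cS\|_\infty\le t\|\cL\Pi_\cS\|_\infty\le c\kappa^{2s}\qquad\text{for }t\le T_0 .
\end{equation}
Since $\vartheta<2s<n$, we can colour the $1$-cubes with $M_1$ colours so that each $0$-cube contains at most $2\lambda^n/M_1$ of each colour.

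\subsection{The nonlinearity}
The equation will be $u_t+\cL u=f$, with an additional term during certain time intervals. There are two kinds of such intervals, both of length $T_1$.

During a \emph{transport step} we add $\int(J(y,x,t)-J(x,y,t))\,dy$ to the right-hand side, where
\[
J(x,y,t)=\frac{\kappa b}{T_1}\,\frac{\one_Z(y-x)}{|Z|}\,\Psi\Big(\frac{u(x,t)-u(y,t)}b\Big),\qquad Z=B_{h/8}(\ell e_1),
\]
and $\Psi(\xi)=\min\{1,(4\xi-1)_+\}$. Thus $J$ is the rate at which mass moves from $x$ to $y$. The additional term is bounded by $\kappa b/T_1$. It equals $-\ddiv\bj$, where
\begin{equation}\label{flux}
\int\mathbf f\cdot\bj\,dx=\iint J(x,y,t)\int_0^1\mathbf f(x+r(y-x))\cdot(y-x)\,dr\,dx\,dy .
\end{equation}

During a \emph{smoothing step} we add $\frac1{\kappa T_1}(e^{\ell^2\Delta}u-u)$ to the right-hand side. During a \emph{pause} we add nothing.

In the notation of \eqref{eq}, the two steps correspond to
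\[
\A=\xi+\frac{\kappa b\,|x-y|^{n+s}}{T_1|Z|}\one_Z(y-x)\Psi\Big(\frac{|x-y|^s\xi}b\Big)
\quad\text{and}\quad
\A=\xi+\frac{|x-y|^{n+2s}}{2\kappa T_1}\mathcal G(x-y)\,\xi,
\]
where $\mathcal G$ is the kernel of $e^{\ell^2\Delta}$. Both are translation invariant and satisfy \eqref{struct} with some $L=L(n,s,\lambda)$.

We define a \emph{schedule of depth $N$} on $[0,T_0]$ by induction. The schedule of depth $0$ is a pause. For $N\ge1$ the schedule consists of $M_0$ \emph{rounds}, followed by a final pause. Each round consists of $M_1$ \emph{slots}, one for each colour, followed by a smoothing step. Each slot has three consecutive parts:
\begin{enumerate}
\item the schedule of depth $N-1$, rescaled by $(x,t,u)\mapsto(hx,h^{2s}t,bu)$, which takes time $T_1$;
\item a transport step;
\item a pause of length $(h/\kappa)^{2s}$.
\end{enumerate}
The last round ends at a time $t_1\le4M_0M_1(h/\kappa)^{2s}$. This is negligible, so $t_1\le T_0/2$.

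The rescaling preserves \eqref{struct}, and at most one step is running at any time. Hence \emph{$L$ does not depend on $N$}. The additional terms are Lipschitz on $L^1$ and on $L^\infty$. So for data in $L^1\cap L^\infty$, Picard iteration gives a unique solution, which is an energy solution.

Let $S(t,\tau)$ be the linear evolution obtained by omitting the transport terms at all depths. It is convolution with a probability density.

\begin{lem}\label{kernel}
Let $\lambda$ be large, and let $K$ be the kernel of $S(t,\tau)$, $\tau<t$. For $j=0,1,2$,
\begin{equation}\label{kb}
|\nabla^jK(x)|\le c\,(r+|x|)^{-n-j}
\end{equation}
holds with $r=(t-\tau)^{1/2s}$. It also holds with $r=\ell\sqrt i$ if $[\tau,t]$ contains $i\ge1$ of the smoothing steps which end the rounds. If $0\le\tau<t\le t_1$, then $\int\min\{1,|x|\}K\,dx$ is negligible, uniformly in $N$.
\end{lem}

\begin{proof}
By subordination, $P_t$ is a mixture of Gaussian semigroups. A smoothing step contributes a Poisson mixture of such semigroups. So $K$ is a mixture of centered Gaussians, and therefore $|\nabla^jK(x)|\le c|x|^{-n-j}$.

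It remains to bound $\|\nabla^jK\|_\infty$. In the first case the factor $P_{t-\tau}$ gives the bound. In the second case,
\begin{align*}
\|\nabla^jK\|_\infty&\le c\int|\xi|^j\exp\Big(-c^{-1}T_1|\xi|^{2s}-\frac i\kappa\big(1-e^{-\ell^2|\xi|^2}\big)\Big)d\xi\\
&\le c(\ell\sqrt i)^{-n-j}+c\,e^{-i/2\kappa}(\kappa h)^{-n-j}\le c(\ell\sqrt i)^{-n-j}.
\end{align*}
Here we have split the integral at $|\xi|=1/\ell$, and used that $e^{-1/4\kappa}$ decays faster than every power of $\lambda$.

For the last assertion, $K$ is the convolution of the kernel of $P_{t-\tau}$ with a probability measure coming from the smoothing steps at all depths. The time $t-\tau$ is negligible. The second moment of the measure is at most $2n\kappa^{-1}M_0\ell^2\sum_{k\ge0}(M_0M_1h^2)^k$, which is negligible by \eqref{negl}.
\end{proof}

\subsection{The cascade}
The next proposition says that a source acting only at scale $h^N$ can create a prescribed pattern at scale $1$.

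\begin{prop}\label{cascade}
If $\lambda$ is large, the following holds for every $N\ge0$. Let $\cS$ be a finite family of $0$-cubes, and let $u(0)\in L^1\cap L^\infty$ satisfy $\|\nabla u(0)\|_\infty\le1$. Then there is a source $f$ such that the solution for the schedule of depth $N$ has these properties.
\begin{enumerate}
\item[(a)] $\|u(T_0)-S(T_0,0)u(0)-\Pi_\cS\|_\infty\le\frac1{100}$.
\item[(b)] The sum of $f$ and all transport terms equals $-\ddiv\bj$, where $\bj$ is supported in the cubes of $\cS$ and $\int_0^{T_0}\int_Q|\bj|\le c_1$ for each $Q\in\cS$.
\item[(c)] $f(t)=(bh^{-2s})^NT_0^{-1}\Pi_{\cS(t)}$, where $\cS(t)$ is a piecewise constant family of at most $(2\lambda^n/M_1)^N\#\cS$ $N$-cubes, contained in the cubes of $\cS$. The family is empty outside a set of times of measure $(M_0M_1h^{2s})^NT_0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $N=0$ take $f=\Pi_\cS/T_0$ and $\bj=\Theta_\cS e_1/T_0$, and use \eqref{persist}. Now let $N\ge1$, and assume the statement for $N-1$.

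\smallskip\noindent\textbf{Step 1. The choice of the source.}
Assign to each $1$-cube $Q'$ the \emph{quota}
\[
\mathfrak q(Q')=\ell^{-1}\int_{Q'}\Theta_\cS .
\]
The mass \emph{emitted} by $Q'$ in a transport step is $\int\!\int_{Q'}\!\int J\,dy\,dx\,dt$. In this proof, transport and smoothing steps are those of the top level, and we refer to part (1) of a slot as its \emph{inner schedule}.

In a given slot, call $Q'$ \emph{active} if it has the colour of the slot and the total mass it has emitted so far is less than its quota. Let $\cS'$ be the family of active cubes, and let $t_*$ be the starting time of the slot. In the inner schedule we use the source given by the rescaled induction hypothesis for $\cS'$. At all other times we put $f=0$. Then (c) is clear. We prove by induction over the slots that:
\begin{enumerate}
\item[(A)] $\|\nabla u(t_*)\|_\infty\le b/h$, so that the rescaled induction hypothesis does apply;
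\item[(B)] in the transport step, $J(x,y,t)=0$ unless $x$ lies in an active cube, and each active cube emits a mass between $c_0\kappa bh^n$ and $\kappa bh^n$.
\end{enumerate}

\smallskip\noindent\textbf{Step 2. The state at the start of a slot.}
Assume (A) and (B) for all earlier slots. A cube $Q'$, with centre $x_{Q'}$, is active at most once per round. Each time it is active, it produces
\begin{itemize}
\item an \emph{inner flux} from the inner schedule, supported in $Q'$, of total mass at most $c_1bh^{n+1}$;
\item a \emph{transport flux} \eqref{flux}, supported in $B_{3\ell}(x_{Q'})$, of total mass at most $2\kappa b\ell h^n$.
\end{itemize}
By Duhamel's formula,
\[
u(t_*)=S(t_*,0)u(0)+u_{\rm old}+u_{\rm new},
\]
where $u_{\rm old}$ comes from the earlier rounds and $u_{\rm new}$ from the earlier slots of the current round. We shall use that, for $r\ge h$ and $j=1,2$,
\[
\sum_{Q'}h^n(r+|x-x_{Q'}|)^{-n-j}\le c\,r^{-j}.
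\]

The fluxes of the $i$-th previous round have been followed by $i$ smoothing steps. Since $c_1h\le\kappa\ell$, the bound \eqref{kb} with $r=\ell\sqrt i$ gives
\[
\|\nabla u_{\rm old}\|_\infty\le c\sum_{i=1}^{M_0}\frac{\kappa b\ell}{\ell^2i}\le\frac{c\kappa b\log\lambda}\ell .
\]

The fluxes of the current round have been followed by a pause, so \eqref{kb} holds with $r=h/\kappa$. The inner fluxes contribute at most $cbh/r=c\kappa b$ to $|u_{\rm new}|$, and at most $cbh/r^2=c\kappa^2b/h$ to $|\nabla u_{\rm new}|$.

A unit mass moved from $y\in Q'$ to $y'\in y+Z$ contributes $K(x-y')-K(x-y)$. For $j=0,1$, the $j$-th derivatives of this difference are bounded by
\[
c(r+|x-x_{Q'}|)^{-n-j}+c(r+|x-x_{Q'}-\ell e_1|)^{-n-j}.
\]
When $|x-x_{Q'}|\ge6\ell$, the difference itself is also bounded by $c\ell|x-x_{Q'}|^{-n-1}$. Each cube emits at most $\kappa bh^n$. Summing over $Q'$, we conclude that
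\[
\|u_{\rm new}\|_\infty\le c\kappa b\log\lambda,\qquad\|\nabla u_{\rm new}\|_\infty\le c\kappa^2b/h .
\]

Finally, $\|\nabla S(t_*,0)u(0)\|_\infty\le1$. These bounds give (A) for large $\lambda$. They also give
\begin{equation}\label{osc}
|u(x,t_*)-u(y,t_*)|\le2\ell+c\kappa b\log\lambda\le\frac b{100}\qquad\text{for }|x-y|\le2\ell .
\end{equation}

\smallskip\noindent\textbf{Step 3. The transport step.}
By the rescaled property (a), at the start of the transport step $u$ differs from $S(t_*+T_1,t_*)u(t_*)+b\Pi_{\cS'}$ by at most $b/100$. The bound \eqref{osc} is preserved by convolution with probability densities. The transport term changes $u$ by at most $\kappa b$. By the rescaled form of \eqref{persist}, the semigroup changes $b\Pi_{\cS'}$ by at most $c\kappa^{2s}b$. Hence, throughout the step,
\[
\Big|\frac{u(x,t)-u(y,t)}b-\big(\Pi_{\cS'}(x)-\Pi_{\cS'}(y)\big)\Big|\le\frac3{100}+2\kappa+c\kappa^{2s}\le\frac1{20}\qquad\text{for }y-x\in Z .
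\]
If $x$ is not in an active cube, the argument of $\Psi$ is at most $\frac18+\frac1{20}<\frac14$, and so $J=0$.

If $\Pi_{\cS'}(x)\ge\frac34$, then $x_1/h\in(\frac34,1)$ modulo $1$. By the choice of $\ell$ and $Z$, we get $y_1/h\in(\frac18,\frac58)$ modulo $1$, so that $\Pi_{\cS'}(y)\le0$. The argument of $\Psi$ then exceeds $\frac12$, and $\Psi=1$. Since $0\le\Psi\le1$ always, this proves (B).

\smallskip\noindent\textbf{Step 4. The total flux.}
By (B) and the choice of $M_0$, every quota is met after $M_0$ rounds. It is exceeded by at most $\kappa bh^n$. Only cubes which meet the support of $\Theta_\cS$ are ever active, so all fluxes are supported in the cubes of $\cS$.

Let $Q\in\cS$. The inner fluxes in $Q$ have total mass at most $c_1M_0bh$, which is negligible. The transport fluxes have total mass at most $2\int\Theta+2b\ell$. This proves (b).

In \eqref{flux} we have $y-x=\ell e_1+O(h)$, and the segment from $x\in Q'$ to $y$ stays within distance $3\ell$ of $x_{Q'}$. So for every $C^1$ vector field $\mathbf f$,
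\begin{equation}\label{total}
\Big|\int_0^{T_0}\!\!\int_Q\mathbf f\cdot\bj\,dx\,dt-\int_Qf_1\Theta_\cS\,dx\Big|\le c\Big(\ell+\frac h\ell+b\ell+M_0bh\Big)\|\mathbf f\|_{C^1(Q)} .
\end{equation}

\smallskip\noindent\textbf{Step 5. Proof of (a).}
Let $K_0$ be the kernel of the final pause $P_{T_0-t_1}$. Define a translation invariant norm by
\[
\|v\|_*=\sup_x\sum_Q\sup_{y\in Q}|v(x-y)|,
\]
where the sum is over all $0$-cubes. By \eqref{kb}, $\|\nabla K_0\|_*+\|\nabla^2K_0\|_*\le c\kappa^{-n-2}$. Consequently,
\[
\|\nabla K_0(\cdot-z)-\nabla K_0\|_*\le c\kappa^{-n-2}\min\{1,|z|\}.
\]
We have
\[
u(T_0)-S(T_0,0)u(0)=-\int_0^{t_1}S(t_1,\tau)\,K_0*\ddiv\bj(\tau)\,d\tau .
\]
By (b) and the last assertion of Lemma \ref{kernel}, we may omit $S(t_1,\tau)$ with a negligible error in $L^\infty$. By \eqref{total}, we may then replace $\int\bj\,d\tau$ by $\Theta_\cS e_1$, again with a negligible error. What remains is $K_0*\Pi_\cS$, and (a) follows from \eqref{persist}.

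None of the conditions imposed on $\lambda$ depends on $N$, $\cS$ or $u(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By \eqref{expo},
\[
\varrho:=b\,\lambda^\beta\Big(\frac2{M_1}\Big)^{\frac1q}(M_0M_1h^{2s})^{\frac1p}
=\lambda^{\beta+\eps-\alpha-\frac\vartheta q-\frac{2s-2\alpha-\vartheta+\eps}p+o(1)}<1
\]
for large $\lambda$. Fix $\lambda$ such that this inequality and Proposition \ref{cascade} hold. This fixes $L$. Constants may now depend on $\lambda$, but depend on $N$ only when indicated.

Apply the proposition with $u(0)=0$ and $\cS=\{[0,1)^n\}$. Outside $[0,T_0]$ put $\A=\xi$ and $f=0$. This gives a bounded weak solution $u_N$ in $\R^{n+1}$ which vanishes for $t\le0$. Since $\int\Pi=0$, we have $f=d_s^*F_N$ with
\[
F_N(x,y,t)=\frac{(bh^{-2s})^N}{T_0}\,|x-y|^{n+s}\sum_{Q\in\cS(t)}\Pi_{\{Q\}}(x)\frac{\one_Q(y)}{|Q|} .
\]
The function $F_N$ is bounded and compactly supported. For each $t$,
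\[
\Big(\iint\frac{|F_N|^q}{|x-y|^{\sigma q}}\,d\mu\Big)^{\frac1q}\le c\,b^Nh^{-\beta N}\big(h^{nN}\#\cS(t)\big)^{\frac1q}.
\]
Property (c) therefore gives $\|F_N\|_X\le c\varrho^N$.

On the other hand, (a) and \eqref{persist} give $\|u_N(t)-\Pi\|_\infty\le\frac1{50}$ for $T_0\le t\le2T_0$. So $u_N(t)\ge\frac12$ on $\{\Pi\ge\frac34\}$, and $u_N(t)\le\frac1{50}$ on $\{\Pi\le0\}$. Hence there is $c_2>0$, independent of $N$, such that $\|d_su_N\|_{X(\cQ_r)}\ge c_2$ for all large $r$. Here the cylinders are centered at the origin.

Suppose that \eqref{est} holds with one constant $c$ for all $u_N$ and all $r$. Fix $N$ and let $r\to\infty$. The tail of $F_N$ vanishes for large $r$. By (b) and the bound $\|\nabla P_t\|_{L^1\to L^1}\le ct^{-1/2s}$, we have $\|u_N(t)\|_1\le c_N(1+t)^{-1/2s}$ for $t\ge0$. Thus the last term in \eqref{est} is at most
\[
c\,r^{\frac nq-n-\beta}\|u_N\|_{L^p(\Lambda_{2r};L^1)}\le c_N\,r^{(2s-1)_+-\beta}\log r\longrightarrow0 .
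\]
We obtain $c_2\le c\varrho^N$, which is false for large $N$.
\end{proof}

\appendix
\section{A self-improving estimate for the dual problem}
Estimates of this kind are known \cite{KMS,ABES,BKK}. We prove the version used above by Meyers' argument \cite{M}.

\begin{lem}\label{meyers}
There is $\eps=\eps(n,s,L)>0$ such that the solution of \eqref{lin} with $\psi\in C_c^\infty(\R^n)$ satisfies
\[
\int_0^{2\sT}\iint|d_s\phi|^2|x-y|^{-2\eps}\,d\mu\,dt\le c(n,s,L,\psi,\sT).
\]
\end{lem}

\begin{proof}
For $0\le\eps<\min\{s,1-s\}$ let $Y_\eps=L^2(|x-y|^{-2\eps}d\mu\,dt)$, with $0<t<2\sT$. For $0<r<1$, define $C_r$ by $[v]_{r,2}^2=C_r\||\xi|^r\hat v\|_2^2$. Then $C_r$ is continuous in $r$, and $\cL$ has the symbol $C_s|\xi|^{2s}$.

Given $H\in Y_0\cap Y_\eps$, solve $v_t+L\cL v=L\,d_s^*H$ with $v(0)=0$, and put $\mathcal TH=d_sv$. By the Cauchy-Schwarz inequality and duality,
\[
\big\||\xi|^{\eps-s}\widehat{d_s^*H}\big\|_{L^2_{\xi,t}}\le C_{s-\eps}^{1/2}\|H\|_{Y_\eps}.
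\]
For fixed $\xi$, $\hat v$ is the convolution in time of $\widehat{d_s^*H}$ with a kernel of $L^1$ norm $(C_s|\xi|^{2s})^{-1}$. Therefore
\[
\|\mathcal TH\|_{Y_\eps}\le\frac{(C_{s+\eps}C_{s-\eps})^{1/2}}{C_s}\|H\|_{Y_\eps},
\]
and the factor tends to $1$ as $\eps\to0$.

Write $a=L(1-a_1)$, so that $0\le a_1\le1-L^{-2}$. The function $H=d_s(\phi-\psi)$ lies in $Y_0$ and satisfies
\[
H=\mathcal T\big(a_1H-(1-a_1)d_s\psi\big).
\]
For small $\eps$, the right-hand side is a contraction of $H$ both in $Y_0$ and in $Y_\eps$. Its fixed point in $Y_0\cap Y_\eps$ coincides with $H$, by uniqueness in $Y_0$. Hence $\|H\|_{Y_\eps}\le c\|d_s\psi\|_{Y_\eps}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABES} P. Auscher, S. Bortz, M. Egert and O. Saari, \emph{Nonlocal self-improving properties: a functional analytic approach}, Tunis. J. Math. 1 (2019).
\bibitem{BMV} S. Bechtel, C. Mooney and M. Veraar, \emph{Counterexamples to maximal regularity for operators in divergence form}, arXiv:2401.05550.
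\bibitem{BK} S.-S. Byun and K. Kim, \emph{$L^q$ estimates for nonlocal $p$-Laplacian type equations with BMO kernel coefficients in divergence form}, arXiv:2303.08517.
\bibitem{BKK} S.-S. Byun, K. Kim and D. Kumar, \emph{Calder\'on-Zygmund theory of nonlocal parabolic equations with discontinuous coefficients}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 27 (2026); arXiv:2307.01654.
\bibitem{CCV} L. Caffarelli, C. H. Chan and A. Vasseur, \emph{Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. 24 (2011).
\bibitem{CL} A. Cheskidov and X. Liu, \emph{Inverse energy cascade and non-uniqueness for the advection-diffusion equation}, arXiv:2610.01779.
\bibitem{CT} M. Colombo and R. Tione, \emph{Non-classical solutions of the $p$-Laplace equation}, J. Eur. Math. Soc.
\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{Dissipative continuous Euler flows}, Invent. Math. 193 (2013).
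\bibitem{DKLN} L. Diening, K. Kim, H.-S. Lee and S. Nowak, \emph{Gradient estimates for parabolic nonlinear nonlocal equations}, arXiv:2409.18059.
\bibitem{DN} L. Diening and S. Nowak, \emph{Calder\'on-Zygmund estimates for the fractional $p$-Laplacian}, arXiv:2303.02116.
\bibitem{DR} H. Dong and J. Ryu, \emph{Weighted mixed-norm estimates for fractional parabolic equations with space-time nonlocal operators}, arXiv:2608.24285.
\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971).
\bibitem{FK} M. Felsinger and M. Kassmann, \emph{Local regularity for parabolic nonlocal operators}, Comm. Partial Differential Equations 38 (2013).
\bibitem{G} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.
\bibitem{KW1} M. Kassmann and M. Weidner, \emph{Upper heat kernel estimates for nonlocal operators via Aronson's method}, Calc. Var. Partial Differential Equations 62 (2023); arXiv:2111.06744.
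\bibitem{KW2} M. Kassmann and M. Weidner, \emph{The parabolic Harnack inequality for nonlocal equations}, Duke Math. J. 173 (2024); arXiv:2303.05975.
\bibitem{KMS} T. Kuusi, G. Mingione and Y. Sire, \emph{Nonlocal self-improving properties}, Anal. PDE 8 (2015).
\bibitem{MM} Y. Maekawa and H. Miura, \emph{Upper bounds for fundamental solutions to non-local diffusion equations with divergence free drift}, J. Funct. Anal. 264 (2013).
\bibitem{MSY} T. Mengesha, A. Schikorra and S. Yeepo, \emph{Calderon-Zygmund type estimates for nonlocal PDE with H\"older continuous kernel}, Adv. Math. 383 (2021).
\bibitem{M} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963).
\bibitem{N} S. Nowak, \emph{Improved Sobolev regularity for linear nonlocal equations with VMO coefficients}, Math. Ann. 385 (2023).
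\bibitem{SS} A. Sen and F. Sk, \emph{Calder\'on-Zygmund type estimates for fractional $p$-Poisson equations in the subquadratic case}, arXiv:2612.00382.
\bibitem{W} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971).
\end{thebibliography}

\end{document}
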